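# A short proof of the sharp eigenvalue inequality on the projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpukhin proved that the supremum of the $k$-th Laplace eigenvalue over unit-area metrics on $\mathbb{RP}^2$ is $4\pi(2k+1)$, and that it is not attained for $k\ge2$. The general theory of maximal metrics reduces this to an index estimate for harmonic maps, which occupies most of his paper. We prove a stronger estimate from scratch, by applying Riemann–Roch to one bundle of bivectors and integrating by parts once.

## 1. Introduction

For a closed Riemannian surface $(M,g)$ with Laplace eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, put
$$\bar\lambda_k(M,g)=\lambda_k(M,g)\operatorname{Area}(M,g),\qquad \Lambda_k(M)=\sup_g\bar\lambda_k(M,g).$$

**Theorem 1** (Karpukhin [K]). *For every $k\ge1$,*
$$\Lambda_k(\mathbb{RP}^2)=4\pi(2k+1).$$
*For $k\ge2$, every smooth metric satisfies $\bar\lambda_k(\mathbb{RP}^2,g)<4\pi(2k+1)$. The supremum is approached by metrics converging to a union of a round projective plane and $k-1$ identical round spheres touching each other. The ratio of the area of the projective plane to that of each sphere is $3:2$.*

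The case $k=1$ is due to Li and Yau [LY], and $k=2$ to Nadirashvili and Penskoi [NP]. The general case was conjectured in [KNPP1], where $\Lambda_k(S^2)=8\pi k$ was deduced from an index bound of Ejiri [E2]. To my knowledge, [K] contains the only previous proof for all $k$.

### What is new

Let $M$ be the round $S^2$ or $\mathbb{RP}^2$. We identify functions on $\mathbb{RP}^2$ with functions on $S^2$ invariant under the antipodal map $\sigma$. A smooth map $\Phi:M\to S^{N-1}\subset\mathbb R^N$ is *harmonic* if $L\Phi=0$, where
$$L=\Delta-|\nabla\Phi|^2,\qquad \Delta\ge 0.$$
It is *full* if its image spans $\mathbb R^N$. Let $\operatorname{ind}\Phi$ be the number of negative eigenvalues of $L$ on scalar functions on $M$. For both choices of $M$, put
$$d=\frac1{8\pi}\int_{S^2}|\nabla\Phi|^2\,dv .$$

**Theorem 2.** *Let $\Phi:M\to S^{N-1}$ be nonconstant, full and harmonic. Then $N=2m+1$ with $m\geq 1$, the number $t=d-\frac{m(m+1)}2$ is nonnegative, and*
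$$\operatorname{ind}\Phi\ \ge\ \begin{cases}\dfrac{m(m-1)}2+\dfrac{2m}{2m+1}\,t&\text{if }M=\mathbb{RP}^2,\\[3mm] m^2+\dfrac{4m}{2m+1}\,t&\text{if }M=S^2.\end{cases}$$

The assertions about $N$ and $t$ are Calabi's [C]. The index inequalities and their proof are the contribution of this note. They are equalities for the Veronese maps, given by the spherical harmonics of degree $m$ (with $m$ even on $\mathbb{RP}^2$).

The proof of the index estimate in [K] uses:

- a twistor correspondence for Jacobi fields, extended across the singular points;
- the action of $SO(2m+1,\mathbb C)$ on harmonic maps, and the invariance of two indices under it;
- Ejiri's degeneration theorem and the index of generic rational maps;
- Kotani's nullity bound and the dimension of the moduli space of harmonic spheres;
- Ejiri's results on minimal projective planes, the Li–Yau theorem, and a case analysis.

None of this is needed here. The new step, Lemma 6, writes down all the required test functions at once. Sections 2–4 prove Theorem 2 from textbook facts, including the part of Calabi's theory that we need.

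Section 5 deduces Theorem 1. As in [K], this deduction quotes the earlier general theorems on maximal metrics: existence, the Euler–Lagrange equation and gluing. We also quote Hersch's inequality. The formula $\Lambda_k(S^2)=8\pi k$, on which [K] relies, is not assumed.

**Credit.** Two ideas in Section 4 come from [K]: the dimension count (inspired there by work of Fraser and Schoen), and the use of the splitting $E\oplus\bar E$ to descend to $\mathbb{RP}^2$. Corollary 4 also appears in [K], with a much longer proof. Holomorphic sections were used as test variations of minimal surfaces in spheres by Ejiri [E1], Montiel and Urbano [MU], and recently Ball and Madnick [BM]. No result of these papers is assumed.

## 2. Isotropy

Throughout Sections 2–4, $\Phi$ is as in Theorem 2 and is regarded as a map on $S^2$. We write $a\cdot b$ for the complex bilinear dot product. Norms and orthogonality refer to the Hermitian product $a\cdot\bar b$.

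In a local holomorphic coordinate $z=x+iy$, put
$$\partial=\partial/\partial z,\qquad \bar\partial=\partial/\partial\bar z,\qquad \gamma=|\partial\Phi|^2=|\bar\partial\Phi|^2.$$
The equation $Lu=0$ reads $\partial\bar\partial u=-\gamma u$. By elliptic regularity $\Phi$ is real analytic, and hence so is every solution $u$. Every solution also satisfies
$$\bar\partial\,\partial^ju=-\partial^{j-1}(\gamma u)\in\operatorname{span}(u,\partial u,\dots,\partial^{j-1}u),\qquad j\ge1. \tag{1}$$

Part (a) of the next lemma is Calabi's argument. The observation that it works for any symmetric form gives part (b).

**Lemma 3.** *Let $u:S^2\to\mathbb C^n$ satisfy $Lu=0$. Let $B$ be a symmetric bilinear form on $\mathbb C^n$ such that $B(u,u)$ is constant.*

*(a) $B(\partial^au,\partial^bu)=0$ whenever $a+b\ge1$.*

*(b) If $B(u,u)=0$, then $B(u(p),u(q))=0$ for all $p,q\in S^2$.*

*Proof.* (a) Put $h_{a,b}=B(\partial^au,\partial^bu)$ and induct on $s=a+b$. For $s=1$, differentiate $B(u,u)$.

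Let $s\ge2$. Differentiating the identities of order $s-1$ gives $h_{a+1,b}=-h_{a,b+1}$ for $a+b=s-1$. So it suffices to show that $h_{s-1,1}=0$. By the chain rule and the induction hypothesis, $h_{s-1,1}\,dz^s$ does not depend on the coordinate. By (1), $\bar\partial h_{s-1,1}$ is a combination of the $h_{a,b}$ with $1\le a+b<s$, so it vanishes. A holomorphic $s$-differential on $S^2$ is zero.

(b) Both (1) and (a) remain true with $\partial$ and $\bar\partial$ interchanged. Hence every derivative of $u$ at $p$ is a combination of the vectors $\partial^ju(p)$ and $\bar\partial^ju(p)$, $j\ge0$, and each of these pairs to zero with $u(p)$ under $B$. The analytic function $q\mapsto B(u(p),u(q))$ therefore vanishes to infinite order at $p$, so it is zero. ∎

**Corollary 4.** *If $X:S^2\to\mathbb C^N$ satisfies $LX=0$ and $X\cdot\Phi=0$, then $X=A\Phi$ for a constant skew-symmetric complex matrix $A$.*

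*Proof.* Apply Lemma 3(b) to $u=(\Phi,X)$ and $B((a,b),(a',b'))=a\cdot b'+b\cdot a'$. This gives
$$X(p)\cdot\Phi(q)=-\Phi(p)\cdot X(q)\qquad\text{for all }p,q.$$
Choose $q_1,\dots,q_N$ so that the $\Phi(q_j)$ form a basis. Taking $q=q_j$ shows that $X(p)=A\Phi(p)$ for a constant matrix $A$. The same identity and fullness then give $A^T=-A$. ∎

We use three standard facts about a smooth subbundle $G\subset S^2\times\mathbb C^n$.

- The operator $\bar\partial$ followed by orthogonal projection onto $G$ makes $G$ a holomorphic bundle (Koszul–Malgrange). *Holomorphic section of $G$* always refers to this structure.
- The space of holomorphic sections has dimension at least $\deg G+\operatorname{rank}G$ (Riemann–Roch).
- If $e_i$ is a local unitary frame of $G$ and $\perp$ denotes the component orthogonal to $G$, then (Chern–Weil)
$$\deg G=\frac1\pi\int_{S^2}\sum_i\left(|(\bar\partial e_i)^\perp|^2-|(\partial e_i)^\perp|^2\right)dx\,dy. \tag{2}$$

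An inclusion such as $\partial G\subset G'$ means that $\partial$ maps local sections of $G$ to local sections of $G'$.

**Lemma 5** (Calabi). *There is a smooth subbundle $E\subset S^2\times\mathbb C^N$ of rank $m\ge1$, spanned outside a finite set by $\partial\Phi,\dots,\partial^m\Phi$, such that*
$$\mathbb C^N=E\oplus\mathbb C\Phi\oplus\bar E$$
*is an orthogonal decomposition and*
$$\partial\Phi\in E,\qquad \partial E\subset E,\qquad \bar\partial E\subset E\oplus\mathbb C\Phi. \tag{3}$$
*Moreover, $\deg E=2d\ge m(m+1)$.*

*Proof.* Let $T=\Phi^\perp\subset S^2\times\mathbb C^N$, and let $K$ be the canonical bundle of $S^2$. By Lemma 3(a), $\partial^j\Phi\in T$ for $j\ge1$. The expression
$$w_j=(\partial\Phi\wedge\partial^2\Phi\wedge\dots\wedge\partial^j\Phi)\,dz^{j(j+1)/2}$$
does not depend on the coordinate. By (1), it is a holomorphic section of $\bigwedge^jT\otimes K^{j(j+1)/2}$.

Since $\Phi$ is nonconstant, $w_1\not\equiv0$. Let $m$ be the largest index with $w_m\not\equiv0$. Away from the finitely many zeros of $w_m$, put $E=\operatorname{span}(\partial\Phi,\dots,\partial^m\Phi)$. Near a zero $z=0$, dividing $w_m$ by a power of $z$ gives a smooth nonvanishing $m$-vector, which is decomposable by continuity. This extends $E$ smoothly across the zero.

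Away from the zeros, Lemma 3(a) shows that $E$, $\mathbb C\Phi$ and $\bar E$ are mutually orthogonal, and (3) follows from $w_{m+1}\equiv0$ and (1). These properties hold everywhere by continuity. By (3) and its conjugate, $E\oplus\mathbb C\Phi\oplus\bar E$ is preserved by $\partial$ and $\bar\partial$. It is therefore a constant subspace, and equals $\mathbb C^N$ by fullness.

For a unitary frame $e_i$ of $E$, (3) and $e_i\cdot\Phi=0$ give
$$(\partial e_i)^\perp=0,\qquad(\bar\partial e_i)^\perp=-(e_i\cdot\bar\partial\Phi)\,\Phi .$$
Since $\partial\Phi\in E$, we have $\sum_i|e_i\cdot\bar\partial\Phi|^2=\gamma$. Thus (2) gives $\deg E=\frac1\pi\int\gamma\,dx\,dy=2d$.

Finally, $w_m$ is a nonzero holomorphic section of the line bundle $\bigwedge^mE\otimes K^{m(m+1)/2}$. The degree $2d-m(m+1)$ of this bundle is therefore nonnegative. ∎

## 3. The test functions

For any smooth $u:S^2\to\mathbb C^n$, the form
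$$(|\partial u|^2-|\bar\partial u|^2)\,dx\wedge dy=\frac i2\sum_j du_j\wedge d\bar u_j$$
is exact. Hence
$$\int_{S^2}|\partial u|^2\,dx\,dy=\int_{S^2}|\bar\partial u|^2\,dx\,dy=\frac14\int_{S^2}|\nabla u|^2\,dv. \tag{4}$$
The quadratic form of $L$, acting componentwise, is therefore
$$Q(u)=\int_{S^2}Lu\cdot\bar u\,dv=4\int_{S^2}\left(|\partial u|^2-\gamma|u|^2\right)dx\,dy .$$

**Lemma 6.** *There is a complex vector space $\mathcal V$ of smooth sections of $E$ such that $Q\le0$ on $\mathcal V$ and*
$$\dim\mathcal V\ge 2md+\frac{m(m+1)}2 .$$

*Proof.* Give $\bigwedge^2\mathbb C^N$ its usual Hermitian product, so that $|a\wedge b|=|a||b|$ for orthogonal $a,b$. Consider the subbundle
$$G=(\Phi\wedge E)\oplus\textstyle\bigwedge^2E\ \subset\ S^2\times\bigwedge^2\mathbb C^N .$$
It has rank $m(m+1)/2$ and degree $\deg E+(m-1)\deg E=2md$. By Riemann–Roch, its holomorphic sections form a space of dimension at least $2md+m(m+1)/2$. Write such a section as
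$$\omega=\Phi\wedge V+\eta,\qquad V\in E,\quad \eta\in\textstyle\bigwedge^2E .$$
It suffices to show that $Q(V)\le0$ and that $\omega\mapsto V$ is injective.

First,
$$\bar\partial\omega=\bar\partial\Phi\wedge V+\left(\Phi\wedge\bar\partial V+\bar\partial\eta\right).$$
By (3), the bracket lies in $G$. The first term lies in $\bar E\wedge E$, which is orthogonal to $G$. So holomorphicity of $\omega$ says that the bracket vanishes. Thus
$$\bar\partial\omega=\bar\partial\Phi\wedge V,\qquad |\bar\partial\omega|^2=\gamma|V|^2. \tag{5}$$

Next,
$$\partial\omega=\Phi\wedge\partial V+\left(\partial\Phi\wedge V+\partial\eta\right).$$
By (3), $\partial V\in E$ and the bracket lies in $\bigwedge^2E$. The two terms are orthogonal, so $|\partial V|^2\le|\partial\omega|^2$. Applying (4) to $\omega$ and using (5), we obtain
$$\int|\partial V|^2\,dx\,dy\le\int|\partial\omega|^2\,dx\,dy=\int|\bar\partial\omega|^2\,dx\,dy=\int\gamma|V|^2\,dx\,dy .$$
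That is, $Q(V)\le0$.

If $V\equiv0$, then (5) shows that $\omega:S^2\to\bigwedge^2\mathbb C^N$ is holomorphic in the ordinary sense, hence constant. This constant lies in $\bigwedge^2E_p$ for every $p$, so its contraction with every vector $\Phi(p)$ vanishes. By fullness, $\omega=0$. ∎

*Motivation (not used in the proof).* The bundle $G$ is the pullback of the tangent bundle of the twistor space of $S^{2m}$ by the twistor lift of $\Phi$. Holomorphic deformations of the lift preserve its total energy, and initially all of that energy is horizontal. They can therefore only lower the energy of the projected map.

## 4. Proof of Theorem 2

Lemma 5 gives $N=2m+1$ and $t\ge0$. In these terms, Lemma 6 says
$$\dim\mathcal V\ge N\,\frac{m(m+1)}2+2mt. \tag{6}$$

Let $V$ be a section of $E$ and $W$ a section of $\bar E$. By (3) and its conjugate, $\partial V\in E$ and $\partial W\in\bar E\oplus\mathbb C\Phi$. So $V\perp W$ and $\partial V\perp\partial W$ pointwise, which gives
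$$Q(V+W)=Q(V)+Q(W). \tag{7}$$

Define a complex vector space $\mathcal W$ of maps $M\to\mathbb C^N$ as follows.

- If $M=\mathbb{RP}^2$, put $\mathcal W=\{V+V\circ\sigma: V\in\mathcal V\}$. Since $\sigma$ is antiholomorphic and $\Phi\circ\sigma=\Phi$, the span of the $\partial^j\Phi$ at $\sigma(p)$ is the span of the $\bar\partial^j\Phi$ at $p$. Hence $E_{\sigma(p)}=\bar E_p$ outside a finite set, and everywhere by continuity. So $V\circ\sigma$ is a section of $\bar E$, and $\dim\mathcal W=\dim\mathcal V$. Also $Q(V\circ\sigma)=Q(V)$, because $\sigma$ is an isometry preserving $\Phi$.
- If $M=S^2$, put $\mathcal W=\mathcal V\oplus\overline{\mathcal V}$. Then $\dim\mathcal W=2\dim\mathcal V$, and $Q(\bar V)=Q(V)$.

In both cases, every $X\in\mathcal W$ satisfies $X\cdot\Phi=0$ and, by (7), $Q(X)\le0$.

Let $\mathcal W_0\subset\mathcal W$ consist of those $X$ whose $N$ components are $L^2$-orthogonal to all eigenfunctions of $L$ on $M$ with negative eigenvalue. Its codimension is at most $N\operatorname{ind}\Phi$. For $X\in\mathcal W_0$, the eigenfunction expansion on $M$ and $Q(X)\le0$ force $LX=0$. Corollary 4 then gives $\dim\mathcal W_0\le N(N-1)/2=Nm$. Therefore
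$$\operatorname{ind}\Phi\ge\frac{\dim\mathcal W}{N}-m .$$
Substituting (6) gives both inequalities. ∎

**Corollary 7.** *Let $\Phi:M\to S^{N-1}$ be nonconstant and harmonic. If $M=S^2$, then $d\le\operatorname{ind}\Phi$. If $M=\mathbb{RP}^2$, then $d\le2\operatorname{ind}\Phi+1$, and this inequality is strict when $d>3$.*

*Proof.* Replacing $\mathbb R^N$ by the span of the image, we may assume that $\Phi$ is full. On $S^2$, Theorem 2 gives
$$\operatorname{ind}\Phi-d\ge\frac{m(m-1)}2+\frac{2m-1}{2m+1}\,t\ge0 .$$
On $\mathbb{RP}^2$, it gives
$$2\operatorname{ind}\Phi+1-d\ge\frac{(m-1)(m-2)}2+\frac{2m-1}{2m+1}\,t\ge0 .$$
If the left side is zero, then $m\le2$ and $t=0$, so $d\le3$. ∎

## 5. Proof of Theorem 1

We use Hersch's theorem $\Lambda_1(S^2)=8\pi$ [H] and the following three general results, all of which predate [K]. In (A) and (B), $M$ is $S^2$ or $\mathbb{RP}^2$, and a *maximal metric* is a metric attaining $\Lambda_k(M)$ that is smooth apart from at most finitely many conical points. Up to diffeomorphism $M$ has only one conformal class, so we take such a metric to be conformal to the round one. Note that $\Lambda_0(M)=0$.

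**(A) Existence** (Petrides [P, Theorem 2]; see also [KNPP1, Theorem 2.3] and [KNPP2]). *A maximal metric for $\Lambda_k(M)$ exists in each of the following cases.*

1. *$M=S^2$, $k\ge2$, and $\Lambda_k(S^2)>\sum_{i=1}^s\Lambda_{k_i}(S^2)$ whenever $k=k_1+\dots+k_s$ with $s\ge2$ and all $k_i\ge1$.*
2. *$M=\mathbb{RP}^2$, $k\ge1$, and $\Lambda_k(M)>\Lambda_{k_0}(M)+\sum_{i=1}^s\Lambda_{k_i}(S^2)$ whenever $k=k_0+k_1+\dots+k_s$ with $s\ge1$, $k_0\ge0$ and $k_1,\dots,k_s\ge1$.*

**(B) Euler–Lagrange equation** (Nadirashvili [N], El Soufi and Ilias [EI]; for conical metrics see [Ko], [P]). *If $g$ is a maximal metric for $\Lambda_k(M)$, $k\geq1$, there is a smooth harmonic map $\Phi:M\to S^{N-1}$, for some $N$, whose components are $\lambda_k(M,g)$-eigenfunctions.*

**(C) Gluing** (Colbois and El Soufi [CE]; see also [KNPP1, Remark 2.4]). *Given a closed Riemannian surface and finitely many round spheres, joining them by shrinking necks gives smooth metrics on the surface that converge to the touching union of the pieces. The area and each eigenvalue converge to those of the disjoint union.*

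**Step 1: maximal metrics.** Suppose that $g$ is maximal for $\Lambda_k(M)$, $k\ge1$, and take $\Phi$ from (B). Comparing $\Delta_g\Phi=\lambda_k\Phi$ with the harmonic map equation gives $|\nabla\Phi|_g^2=\lambda_k>0$. By conformal invariance, the quadratic form of $L$ on $M$ is
$$\int_M\left(|\nabla u|_g^2-\lambda_ku^2\right)dv_g,$$
so $\operatorname{ind}\Phi\le k$. Also $\Lambda_k(M)=\int_M|\nabla\Phi|^2\,dv$, which equals $8\pi d$ for $S^2$ and $4\pi d$ for $\mathbb{RP}^2$. By Corollary 7, *whenever a maximal metric exists*,
$$\Lambda_k(S^2)\le8\pi k,\qquad\text{respectively}\qquad\Lambda_k(\mathbb{RP}^2)\le4\pi(2k+1). \tag{8}$$
In that situation the second inequality is strict for $k\ge2$. Otherwise $d=2k+1>3$, and Corollary 7 would give $d<2\operatorname{ind}\Phi+1\le 2k+1$.

**Step 2: the upper bound.** We show that (8) always holds. Suppose that $k$ is the least index with $\Lambda_k(S^2)>8\pi k$. Then $k\ge2$ by Hersch's theorem, and case 1 of (A) gives a maximal metric. This contradicts Step 1.

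Now suppose that $k$ is the least index with $\Lambda_k(\mathbb{RP}^2)>4\pi(2k+1)$. Then $k\ge1$, and every splitting in case 2 of (A) satisfies
$$\Lambda_{k_0}(\mathbb{RP}^2)+\sum_{i=1}^s\Lambda_{k_i}(S^2)\le4\pi(2k_0+1)+8\pi(k-k_0)=4\pi(2k+1)<\Lambda_k(\mathbb{RP}^2).$$
So a maximal metric exists, again contradicting Step 1.

**Step 3: sharpness.** A round projective plane of area $12\pi$ and a round sphere of area $8\pi$ both have $\lambda_1=1$, and their areas are in the ratio $3:2$. The disjoint union of this plane and $k-1$ such spheres has
$$\lambda_0=\dots=\lambda_{k-1}=0,\qquad\lambda_k=1,\qquad\operatorname{Area}=4\pi(2k+1).$$
The metrics on $\mathbb{RP}^2$ given by (C) therefore satisfy $\bar\lambda_k\to4\pi(2k+1)$. With Step 2, this proves $\Lambda_k(\mathbb{RP}^2)=4\pi(2k+1)$ and gives the stated maximizing sequence.

**Step 4: strictness.** For $k\ge2$, a metric with $\bar\lambda_k=4\pi(2k+1)$ would be maximal. This contradicts the strict inequality in Step 1, whether the metric is smooth or has conical points. ∎
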